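# A short proof of the recovery theorem for weighted ℓ₁-minimization under the generalized non-uniform sparse model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Misra and Parrilo showed that weighted ℓ₁-minimization recovers a non-uniformly sparse signal from Gaussian measurements, with exponentially small probability of failure, when an explicit total exponent is negative. We give a short self-contained proof. A symmetry argument bounds the probability of failure by a product of scalar exponential moments. At one explicit point of its domain, the expression defining the exponent collapses to a square, and this shows that the bound decays. The proof needs no angle formulas, no Gauss–Bonnet relation, no Gaussian comparison or concentration inequality, and no analysis of typical supports. It does not require the probabilities or the weights to be monotone. We also make precise how the exponent has to be discretized.

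## I. Introduction

Compressed sensing seeks to recover a sparse vector $\mathbf x\in\mathbb R^n$ from $m<n$ linear measurements $\mathbf y=\mathbf{Ax}$. For Gaussian $\mathbf A$, the work of Candès and Tao [1] and of Donoho [2] shows that ℓ₁-minimization succeeds even when a constant fraction of the entries are non-zero. If some entries are more likely to be non-zero than others, it pays to penalize them less. Khajehnejad, Xu, Avestimehr and Hassibi [3] analyzed this idea for finitely many classes of entries.

Misra and Parrilo [4] let the probabilities and the weights follow shape functions $p$ and $f$. Their main theorem states that failure is exponentially unlikely when a total exponent $\psi_{tot}(p,f)$ is negative. Their proof expands the probability of failure in the internal and external angles of a weighted cross-polytope. It then estimates both kinds of angles by Laplace's method, compares the angles of different faces, and removes atypical supports by a large deviation bound.

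Two shorter routes to recovery guarantees are known, and each rests on a substantial theorem. The first, used in [6], [7], [8], starts from Gordon's comparison inequality for Gaussian processes [5]; see [9] for a streamlined form. The second is due to Amelunxen, Lotz, McCoy and Tropp [10], and was applied to random supports by Díaz, Junca, Rincón and Velasco [11]. It starts from the conic Crofton formula. The most elementary proof of that formula known to us, by Amelunxen and Lotz [12], combines the kinematic formula with the conic Gauss–Bonnet relation, which in turn depends on Euler's relation. On either route one must still connect the resulting condition to $\psi_{tot}$.

In this paper we replace both theorems by a direct argument of three paragraphs. We project an auxiliary Gaussian vector onto the cone of null vectors that would cause failure. If this cone is non-trivial, the projection is non-zero at least half of the time, an observation that takes the place of Gauss–Bonnet. The optimality conditions for the projection and rotational symmetry then give a bound that factors over the coordinates. A single Chernoff estimate therefore handles the matrix and the random support together.

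Several ingredients have precedents. The inequality in Theorem 2 follows from known formulas in [12], [13], and our contribution there is the direct proof. Averaging over rotations one face at a time is the idea behind [12, Section 5]. The last step of that theorem's proof is the classical chi-bar-squared argument, as in McCoy and Tropp [13]. Bounding a projection by the distance to a scaled subdifferential comes from [7], [8], and the resulting function $J$ appears in [4, Section V] and [11]. For constant $p$ and $f$, Stojnic [14] checked by substitution that Donoho's exponent vanishes at the threshold of [7]. Lemma 2 extends that computation to general shapes and to points away from the threshold.

Section II sets up the model and states the theorem. Section III contains the three estimates, and Section IV combines them. Section V concludes. The Appendix, which the proof does not use, explains a necessary qualification in the statement.

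## II. Problem Formulation

### A. Notation and parameters

The matrix $\mathbf A\in\mathbb R^{m\times n}$ has independent $N(0,1)$ entries, and $m/n\to\alpha\in(0,1]$. We write $\|\cdot\|$ for the Euclidean norm and $\Pi_C$ for the nearest-point map onto a closed convex set $C$. The vector $\mathbf g\sim N(0,\mathbf I_n)$ is independent of everything else.

Let $Z\sim N(0,1)$ have density $\phi$ and distribution function $\Phi$. For $a\ge0$ put
$$
\begin{aligned}
q_0(a)&=\mathbf P(|Z|>a)=2\Phi(-a)=1-\operatorname{erf}(a/\sqrt2),\\
q_1(a)&=\mathbf E(|Z|-a)_+=2\phi(a)-aq_0(a),\\
q_2(a)&=\mathbf E(|Z|-a)_+^2=q_0(a)-aq_1(a).
\end{aligned}\tag{1}
$$
The last two formulas follow from $\phi'(z)=-z\phi(z)$ and integration by parts.

### B. Model of the Sparse Signal

Each index $i$ belongs to the support $S$ of $\mathbf x$ independently, with probability $p(i/n)$. The non-zero values are arbitrary, and $\mathbf x$ is independent of $\mathbf A$. We write $\delta=\int_0^1p$.

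### C. Weighted ℓ₁-minimization

With weights $w_i=f(i/n)$, the decoder solves
$$
\min_{\mathbf x'}\ \|\mathbf x'\|_{\mathbf w,1}=\sum_i w_i|x_i'|\qquad\text{subject to}\qquad \mathbf{Ax}'=\mathbf{Ax}.
$$
The failure event $E$ is that $\mathbf x$ is not the unique minimizer.

**Assumption 1.** The functions $p:[0,1]\to[0,1]$ and $f:[0,1]\to[0,\infty)$ are bounded and continuous almost everywhere. Moreover $0<\delta<1$, $f>0$ on $(0,1]$, and $\int_0^1\log f>-\infty$.

The first sentence covers the continuous and piecewise continuous monotone shapes of [4]. The second only ensures that the weights are positive, and that the exponent of [4] involves no division by zero and no divergent integral.

### D. Problem statement

We recall the exponent from [4, Appendix B]. Divide $(0,1]$ into the cells $I_i=(\frac{i-1}r,\frac ir]$, and write $\langle b_i\rangle=\frac1r\sum_{i=1}^rb_i$. Set
$$
\bar p_i=r\int_{I_i}p,\quad f_i=f(i/r),\quad c_0=\langle h_if_i\rangle,\quad c_1=\langle\bar p_if_i^2\rangle,\quad c_2=c_1+\langle h_if_i^2\rangle .
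$$
Let $H$ be the binary entropy in nats, and let $\lambda(s)=\log\mathbf Ee^{s|Z|}=s^2/2+\log(2\Phi(s))$, a convex function. Define
$$
\begin{aligned}
\psi_{com}&=\Big\langle(1-\bar p_i)H\Big(\frac{h_i}{1-\bar p_i}\Big)\Big\rangle,\\
\psi_{int}&=-\frac{(c_0y)^2}{2c_1}-\sup_s\big[sc_0y-\langle h_i\lambda(sf_i)\rangle\big],\\
\psi_{ext}&=-c_2x^2+\big\langle(1-\bar p_i-h_i)\log\operatorname{erf}(xf_i)\big\rangle+\Delta_r(x),\\
\Delta_r(x)&=\int_0^1\log\operatorname{erf}(xf(u))\,du-\langle\log\operatorname{erf}(xf_i)\rangle .
\end{aligned}
$$
Cells with $\bar p_i=1$ contribute zero to $\psi_{com}$. We have omitted a term that [4] adds to $\psi_{com}$ and subtracts from $\psi_{int}$. The total exponent is
$$
\psi_{tot}^{(r)}=\sup\big\{\psi_{com}+\psi_{int}+\psi_{ext}\ :\ 0\le h_i\le1-\bar p_i,\ \ \langle h_i\rangle\ge\alpha-\delta,\ \ x,y>0\big\}.\tag{2}
$$

The main theorem of [4] is the following.

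**Theorem 1.** *Let $p$ and $f$ satisfy Assumption 1, and let $\epsilon>0$.*

*(a) There are $r_0$ and $c(\epsilon)>0$, depending only on $\epsilon,p,f$, such that if $\psi^{(r)}_{tot}\le-\epsilon$ for some $r\ge r_0$, then*
$$\mathbf P(E)\le e^{-nc(\epsilon)}\quad\text{for all large }n.$$
*In particular, $\mathbf P(E)$ decays exponentially whenever $\liminf_{r\to\infty}\psi_{tot}^{(r)}<0$.*

*(b) Any $r\ge1$ will do if the weights are rounded conservatively. Precisely, fix $r$ and numbers $0<f_i\le\inf_{I_i}f$ and $c_1\ge\int_0^1pf^2$. Compute (2) with these numbers and with $\Delta_r$ replaced by $0$. If the result is at most $-\epsilon$, the same bound holds, with $c(\epsilon)$ depending also on the chosen numbers.*

The statement in [4] leaves the accuracy parameter $r$ implicit. It cannot be read as a claim about every fixed $r$ with the sampled value of $c_1$, because the Appendix gives counterexamples. We therefore prove both natural readings. Part (a) keeps the formula unchanged and takes a fine partition. Part (b) follows [4, Section III-C], where the weights are rounded down and $c_1$ is exact. With that rounding $\Delta_r\ge0$, so dropping it only weakens the hypothesis.

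## III. Analysis of Weighted ℓ₁-minimization

### A. A random null space and a polyhedral cone

**Theorem 2.** *Let $C=\{\mathbf v\in\mathbb R^n:\mathbf a_j^{\mathsf T}\mathbf v\le0\text{ for all }j\}$, where the $\mathbf a_j$ are finitely many fixed vectors. For every $\theta\ge0$,*
$$
\mathbf P\big(C\cap\ker\mathbf A\ne\{0\}\big)\le2e^{-\theta m}\,\mathbf Ee^{\theta\|\Pi_C\mathbf g\|^2}.
$$

*Proof.* For a set $T$ of constraints, let $F_T$ consist of the points of $C$ at which exactly those constraints are tight. These sets partition $C$. Let $N_T$ be the set of non-negative combinations of $\{\mathbf a_j:j\in T\}$, and let $U_T=N_T^\perp$. The sets $F_T\subseteq U_T$ and $N_T\subseteq U_T^\perp$ are invariant under positive scaling. For a subspace $K$ and a point $\mathbf z\in F_T\cap K$, the Karush–Kuhn–Tucker conditions for linear constraints say that
$$
\mathbf z=\Pi_{C\cap K}\,\mathbf g\iff\mathbf g-\mathbf z\in N_T+K^\perp.\tag{3}
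$$

*Step 1: detect the intersection.* Let $K=\ker\mathbf A$ and $\mathbf z=\Pi_{C\cap K}\,\mathbf g$. Condition on $\mathbf A$, and suppose that $C\cap K$ contains some $\mathbf v\ne0$. With probability $1/2$ we have $\mathbf g^{\mathsf T}\mathbf v>0$. A small positive multiple of $\mathbf v$ is then closer to $\mathbf g$ than the origin is, so $\mathbf z\ne0$. If $\dim U_T\le m$, then $U_T\cap K=\{0\}$ almost surely, so a non-zero $\mathbf z$ cannot lie in $F_T$. Hence
$$
\mathbf P(C\cap K\ne\{0\})\le2\sum_{T:\,\dim U_T>m}\mathbf P(\mathbf z\in F_T).\tag{4}
$$

*Step 2: remove the matrix.* Fix $T$ in this sum and write $U=U_T$. Almost surely $U+K=\mathbb R^n$, that is, $U^\perp\cap K^\perp=\{0\}$. Since $(U\cap K)^\perp=U^\perp+K^\perp$, there is a unique decomposition
$$
\mathbf g=\mathbf u+\mathbf u'+\mathbf u'',\qquad\mathbf u\in U\cap K,\quad\mathbf u'\in U^\perp,\quad\mathbf u''\in K^\perp .
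$$
By (3), the event $\mathbf z\in F_T$ forces $\mathbf u\in F_T$ and $\mathbf u'\in N_T$. Let $\mathbf Q$ be an orthogonal map that preserves $U$. Replacing $(K,\mathbf g)$ by $(\mathbf QK,\mathbf{Qg})$ preserves the law of this pair and replaces $(\mathbf u,\mathbf u')$ by $(\mathbf{Qu},\mathbf{Qu}')$. We may choose the actions of $\mathbf Q$ on $U$ and on $U^\perp$ independently and uniformly at random. So the directions of $\mathbf u$ and $\mathbf u'$ are independent and uniform in $U$ and $U^\perp$, exactly like those of $\Pi_U\mathbf g$ and $\Pi_{U^\perp}\mathbf g$. (Both vectors are almost surely non-zero, because $\mathbf g$ has a density given $K$. The one exception is $U^\perp=\{0\}$, where the condition on $\mathbf u'$ is void.) Therefore
$$
\mathbf P(\mathbf z\in F_T)\le\mathbf P(B_T),\qquad B_T=\{\Pi_U\mathbf g\in F_T,\ \Pi_{U^\perp}\mathbf g\in N_T\}.\tag{5}
$$

*Step 3: sum.* By (3) for the subspace $\mathbb R^n$, on $B_T$ we have $\Pi_C\mathbf g=\Pi_U\mathbf g\in F_T$. In particular the events $B_T$ are disjoint. Since $B_T$ depends only on directions, it is independent of $\|\Pi_U\mathbf g\|^2$, whose mean is $\dim U>m$. Jensen's inequality gives
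$$
\mathbf E\big[e^{\theta\|\Pi_C\mathbf g\|^2}\mathbf 1_{B_T}\big]=\mathbf P(B_T)\,\mathbf Ee^{\theta\|\Pi_U\mathbf g\|^2}\ge e^{\theta m}\,\mathbf P(B_T).
$$
Sum over $T$ and use (4) and (5). ∎

### B. The probability of failure

For $t\ge0$ define
$$
J(t)=\int_0^1\big[p\,(1+t^2f^2)+(1-p)\,q_2(tf)\big]\,du .
$$

**Lemma 1.** *If $J(t)\le\alpha-\gamma$ for some $t,\gamma>0$, then $\mathbf P(E)\le e^{-cn}$ for all large $n$, where $c>0$ depends only on $\gamma$ and $t\sup f$.*

*Proof.* Condition on $\mathbf x$. Let $D$ be the box of vectors $\mathbf a$ with $a_i=w_i\operatorname{sgn}x_i$ for $i\in S$ and $|a_i|\le w_i$ for $i\notin S$. The cone $C=\{\mathbf v:\mathbf a^{\mathsf T}\mathbf v\le0\text{ for all }\mathbf a\in D\}$ is polyhedral, since it suffices to test the vertices of $D$. On $E$ there is a non-zero $\mathbf v\in\ker\mathbf A$ such that, for all $\mathbf a\in D$,
$$
\mathbf a^{\mathsf T}(\mathbf x+\mathbf v)\le\|\mathbf x+\mathbf v\|_{\mathbf w,1}\le\|\mathbf x\|_{\mathbf w,1}=\mathbf a^{\mathsf T}\mathbf x .
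$$
Thus $E$ implies $C\cap\ker\mathbf A\ne\{0\}$.

For $\mathbf z=\Pi_C\mathbf g$ and $\mathbf a\in D$ we have $\|\mathbf z\|^2=\mathbf g^{\mathsf T}\mathbf z\le(\mathbf g-t\mathbf a)^{\mathsf T}\mathbf z$. Hence $\|\mathbf z\|^2\le\min_{\mathbf a\in D}\|\mathbf g-t\mathbf a\|^2$. By the symmetry of each $g_i$, this minimum has the same conditional law as $\sum_iX_i$, where
$$
X_i=\begin{cases}(g_i-tw_i)^2,&i\in S,\\ (|g_i|-tw_i)_+^2,&i\notin S.\end{cases}
$$
The $X_i$ remain independent when $S$ is random. Applying Theorem 2 and averaging over $\mathbf x$, we get
$$
\mathbf P(E)\le2e^{-\theta m}\prod_{i=1}^n\mathbf Ee^{\theta X_i}.\tag{6}
$$

The average $\frac1n\sum_i\mathbf EX_i$ is a Riemann sum for $J(t)$, so $\sum_i\mathbf EX_i\le m-\gamma n/2$ for large $n$. Also $0\le X_i\le Y_i:=2g_i^2+2(t\sup f)^2$, and the constant $L=\mathbf E[Y_1^2e^{Y_1/8}]$ is finite and at least $12$. For $0\le\theta\le1/8$, the inequality $e^b\le1+b+b^2e^b$ for $b\ge0$ gives $\mathbf Ee^{\theta X_i}\le\exp(\theta\mathbf EX_i+\theta^2L)$. Since $\gamma\le1$, we may take $\theta=\gamma/(4L)$ in (6). This yields $\mathbf P(E)\le2e^{-\gamma^2n/(16L)}$. ∎

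If the probability of index $\lceil un\rceil$ merely converges to $p(u)$, as in the introduction of [4], the same proof applies by dominated convergence.

### C. The total exponent at one point

Because (2) is a supremum, any feasible point bounds it from below. Define
$$
\nu_r(t)=\delta+\langle(1-\bar p_i)q_0(tf_i)\rangle,\qquad\rho_r(t)=\langle(1-\bar p_i)f_iq_1(tf_i)\rangle-c_1t .
$$

**Lemma 2.** *In either setting of Theorem 1, if $t>0$ and $\nu_r(t)\ge\alpha$, then*
$$
\psi_{tot}^{(r)}\ge\Delta_r(t/\sqrt2)-\frac{\rho_r(t)^2}{2c_1}.
$$

*Proof.* Write $\pi_i=q_0(tf_i)$ and $M=\rho_r(t)+c_1t>0$. Choose
$$
h_i=(1-\bar p_i)\pi_i,\qquad x=t/\sqrt2,\qquad y=M/c_0 .
$$
This point is feasible, since $\langle h_i\rangle=\nu_r(t)-\delta$. By (1), $\lambda(-a)=a^2/2+\log q_0(a)$ and $\lambda'(-a)=q_1(a)/q_0(a)$. The concave function $s\mapsto sM-\langle h_i\lambda(sf_i)\rangle$ is therefore stationary, and so maximal, at $s=-t$. Using $\operatorname{erf}(xf_i)=1-\pi_i$, we obtain
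$$
\begin{aligned}
\psi_{com}&=-\langle h_i\log\pi_i\rangle-\langle(1-\bar p_i-h_i)\log(1-\pi_i)\rangle,\\
\psi_{int}&=-\frac{M^2}{2c_1}+tM+\frac{t^2}2\langle h_if_i^2\rangle+\langle h_i\log\pi_i\rangle,\\
\psi_{ext}&=-\frac{c_1t^2}2-\frac{t^2}2\langle h_if_i^2\rangle+\langle(1-\bar p_i-h_i)\log(1-\pi_i)\rangle+\Delta_r(x).
\end{aligned}
$$
The sum is $\Delta_r(x)-(M-c_1t)^2/(2c_1)$. ∎

## IV. Proof of Theorem 1

In each case we verify the hypothesis of Lemma 1. We begin with part (b), which involves no limit.

*Part (b).* The function $\rho_r$ is continuous, is positive at $0$, and tends to $-\infty$. Choose $t>0$ with $0<\rho_r(t)<\sqrt{2c_1\epsilon}$. If $\nu_r(t)\ge\alpha$, Lemma 2 would give $\psi^{(r)}_{tot}>-\epsilon$. Hence $\nu_r(t)<\alpha$. Since $q_2$ is decreasing, the conservative rounding and (1) give
$$
J(t)\le\delta+c_1t^2+\langle(1-\bar p_i)q_2(tf_i)\rangle=\nu_r(t)-t\rho_r(t)<\alpha-t\rho_r(t).
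$$
Lemma 1 applies with $\gamma=t\rho_r(t)$.

*Part (a).* Put $\kappa=\int_0^1pf^2>0$ and
$$
\nu(t)=\delta+\int_0^1(1-p)\,q_0(tf),\qquad\rho(t)=\int_0^1(1-p)\,f\,q_1(tf)-\kappa t .
$$
By (1), $J(t)=\nu(t)-t\rho(t)$. As before, choose $t>0$ with $0<\rho(t)<\sqrt{2\kappa\epsilon}$, and set $\gamma=t\rho(t)/2$. These choices depend only on $\epsilon,p,f$.

As $r\to\infty$, the step functions with values $\bar p_i$ and $f_i$ on $I_i$ converge boundedly to $p$ and $f$ almost everywhere. Thus $c_1\to\kappa$, $\nu_r(t)\to\nu(t)$ and $\rho_r(t)\to\rho(t)$. Since $-\log\operatorname{erf}\ge0$, Fatou's lemma gives $\liminf_r\Delta_r(t/\sqrt2)\ge0$. So there is an $r_0$ such that, for all $r\ge r_0$,
$$
\Delta_r(t/\sqrt2)-\frac{\rho_r(t)^2}{2c_1}>-\epsilon\qquad\text{and}\qquad\nu(t)\le\nu_r(t)+\gamma .
$$
If $\psi_{tot}^{(r)}\le-\epsilon$ for one such $r$, Lemma 2 forces $\nu_r(t)<\alpha$. Then $J(t)=\nu(t)-2\gamma<\alpha-\gamma$, and Lemma 1 completes the proof. ∎

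## V. Conclusion

The recovery theorem of Misra and Parrilo follows from the optimality conditions for a projection, rotational symmetry, one Chernoff bound and one substitution into the exponent.

The proof also bears on the choice of weights. In [4, Section V] the recommended shape minimizes a functional $L_f$, and in our notation $L_{tf}=J(t)$. Suppose that Theorem 1 certifies some shape $f$ at compression ratio $\alpha$. Section IV then gives a $t$ with $L_{tf}<\alpha$. By Lemma 1, any minimizer of that functional which satisfies Assumption 1 also has exponentially small probability of failure at the same ratio.

## Appendix: Why the discretization matters

We show that for a fixed $r$, with $c_1=\langle\bar p_if_i^2\rangle$, negativity of (2) does not imply recovery, whichever endpoints are sampled. Completing the square in $y$ gives, for every $s$,
$$
\psi_{int}\le c_1s^2/2+\langle h_i\lambda(sf_i)\rangle.\tag{7}
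$$

*Right endpoints.* Let $f(u)=1+u$ and $f_i=f(i/r)$. Then $\Delta_r$ is continuous and negative on $(0,\infty)$, and its limit at $0$ is $\int\log f-\langle\log f_i\rangle<0$. Use (7) with $s=-\sqrt2x$, together with $H(b)\le-b\log\pi-(1-b)\log(1-\pi)$ for $\pi=q_0(\sqrt2xf_i)$. This bounds the objective in (2) by $\Delta_r(x)$. With $s=0$ it is also at most $\log2-c_1x^2$. Hence $\psi_{tot}^{(r)}<0$ for every $\alpha$. But if $\alpha<\delta$, then $|S|>m$ with probability tending to one. A non-zero null vector is then supported on $S$. The weighted norm is affine along it near $\mathbf x$, so recovery fails.

*Left endpoints.* Let $p\equiv\delta$, $\alpha=1/2$, $f(u)=\max(1,ku^k)$ and $f_i=f(\frac{i-1}r)$. For large $k$ all $f_i$ equal $1$, and concavity of $\operatorname{erf}$ gives $\Delta_r\le\int\log f\le(\log k)^2/k$. By (7) with $s=-\delta^{-1/2}$,
$$
\psi^{(r)}_{tot}\le\log2+\tfrac12+(\tfrac12-\delta)\lambda(-\delta^{-1/2})+(\log k)^2/k .
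$$
Since $\lambda(s)\to-\infty$ as $s\to-\infty$, this is negative for a small fixed $\delta$ and all large $k$.

Now put $v_i=-w_i\operatorname{sgn}x_i$ on $S$ and $W^2=\sum_{i\in S}w_i^2$. Extend $\mathbf v$ to a null vector of least Euclidean norm, using $l=\lceil3n/4\rceil$ coordinates of weight $1$ outside $S$. These exist with probability tending to one. By the formula for the mean of an inverse Wishart matrix, the added part has conditional mean squared norm $W^2m/(l-m-1)\le3W^2$ for large $n$. With probability at least $1/2$, the derivative of the weighted norm along $\mathbf v$ is therefore at most $-W^2+W\sqrt{6n}$. Finally, $W^2/n\to\delta\int f^2$ in probability, and this limit exceeds $6$ for large $k$. Hence $\liminf_n\mathbf P(E)\ge1/2$.
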